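\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear distortion of limit maps]{Optimal bounds for the linear distortion of limits of quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C65, 49J45, 15A18}
\keywords{Linear distortion, Polyconvexity, Signed singular values, Laminates}

\begin{document}

\begin{abstract}
In dimension $d\geq 3$, a limit of quasiconformal maps with linear distortion at most $M$ can have linear distortion larger than $M$. We determine the size of this jump.
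For $d=3$, we characterize the possible gradients of limit maps by an explicit inequality in the singular values and obtain the optimal bound for every $M$.

For every $d\geq3$, we show that the optimal bound is asymptotic to $(d-1)^{2-2/d}d^{-2}M^{2-2/d}$ as $M\to\infty$. In particular, the conjecture of Hashemi and Martin that the distortion jumps at most by the factor $\sqrt2$ is false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Quasiconformal maps send infinitesimal balls to ellipsoids of bounded eccentricity. The most direct measure of this eccentricity is the ratio of the longest to the shortest axis. We write $\lambda_1\geq\dots\geq\lambda_d$ for the singular values of $F\in\R^{d\times d}$ and $\GL(d)$ for the set of matrices with positive determinant.

\begin{definition}[Linear distortion]
For $F\in\GL(d)$ and $M\geq1$, let
\[
H(F)\coloneqq\lambda_1/\lambda_d,\qquad K_M\coloneqq\{F\in\GL(d)\mid H(F)\leq M\}.
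\]
An injective continuous map $f\in W^{1,d}_{\mathrm{loc}}(\Omega;\R^d)$ on a domain $\Omega\subset\R^d$ is quasiconformal if, for some $M$, we have $Df\in K_M$ almost everywhere. The least such $M$ is its linear distortion $H(f)$.
\end{definition}

For $d=2$, the bound $H(f_j)\leq M$ is inherited by non-constant locally uniform limits. Iwaniec \cite{Iwa98} discovered that this fails for $d\geq3$. The question of how much can be lost goes back to that paper and to Gehring and Iwaniec \cite{GI99}. It asks for the following quantity.

\begin{definition}[Optimal bound for limit maps]
We call $f\colon\Omega\to\R^d$ an $M$-limit if it is non-constant and is the locally uniform limit of quasiconformal maps $f_j$ with $H(f_j)\leq M$. We denote by $H_d^*(M)$ the supremum of $H(f)$ over all $M$-limits on all domains in $\R^d$.
\end{definition}

\subsection{Main result}
For $F\in\GL(3)$, we define
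\begin{equation}\label{eq:Delta}
\Delta(F)\coloneqq\max_{\rho>0}\frac{(\lambda_1-\rho)(\rho-\lambda_3)(\rho+\lambda_2)}{\rho^3+\lambda_1\lambda_2\lambda_3}.
\end{equation}
The maximum is attained in $[\lambda_3,\lambda_1]$. The function $\Delta$ is invariant under positive scaling and vanishes exactly when $\lambda_1=\lambda_3$. We set
\begin{equation}\label{eq:delta}
\delta(M)\coloneqq\Delta(\diag(M,1,1))=\max_{1\leq\rho\leq M}\frac{(M-\rho)(\rho^2-1)}{\rho^3+M}.
\end{equation}
For fixed $\rho>1$, the last quotient is strictly increasing in $M$, and for $\rho=M^{1/3}$ it is unbounded. Hence, $\delta$ is a continuous increasing bijection from $[1,\infty)$ onto $[0,\infty)$. By a \emph{rank-one segment} we mean a segment $[F_0,F_1]$ of matrices with $\operatorname{rank}(F_1-F_0)\leq1$.

\begin{theorem}[Gradients of limit maps for $d=3$]\label{thm:hull}
Let $M\geq1$. Every $M$-limit $f$ in $\R^3$ satisfies $\Delta(Df)\leq\delta(M)$ almost everywhere. Moreover, for $F\in\GL(3)$, the following statements are equivalent:

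(i) the linear map $x\mapsto Fx$ is an $M$-limit,

(ii) $\Delta(F)\leq\delta(M)$,

(iii) $F$ lies on a rank-one segment with endpoints in $K_M$.
\end{theorem}

This solves the problem in three dimensions:

\begin{theorem}[Optimal bound for $d=3$]\label{thm:three}
For every $M\geq1$, we have $H_3^*(M)=h^2$, where $h\geq1$ is determined by
\[
h+\frac1h=2+\delta(M).
\]
The supremum is attained by the linear map $\diag(h,1,1/h)$.
\end{theorem}

It also identifies the function which has to replace $H$ if one wants lower semicontinuity. For $G\colon\GL(3)\to[1,\infty)$ and quasiconformal $f$, we write $G(f)\coloneqq\esssup G(Df)$.

\begin{corollary}[Relaxation of the linear distortion]\label{cor:relax}
The function $\delta^{-1}\circ\Delta$ is the largest Borel function $G\leq H$ on $\GL(3)$ such that $G(f)\leq\liminf_jG(f_j)$ whenever quasiconformal maps $f_j$ converge locally uniformly to a non-constant quasiconformal map $f$.
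\end{corollary}

In arbitrary dimension, we determine the rate of growth and its constant. Let
\[
\gamma_d\coloneqq\frac{(d-1)^{1-1/d}}{d}.
\]

\begin{theorem}[Asymptotically optimal bound for $d\geq3$]\label{thm:all}
For $d\geq3$ and $M\geq1$,
\[
H_d^*(M)\leq\gamma_d^2\big(M^{1-1/d}+M^{1/d}\big)^2,
\qquad\text{and}\qquad
\lim_{M\to\infty}\frac{H_d^*(M)}{M^{2-2/d}}=\gamma_d^2.
\]
\end{theorem}

\begin{remark}[On the size of the jump]\label{rem:jump}
The ratio $H_d^*(M)/M$ grows like $M^{1-2/d}$, so it is unbounded for every $d\geq3$. It exceeds $\sqrt2$ already for moderate $M$. The choice $\rho=6$ in \eqref{eq:delta} gives $\delta(100)\geq 3290/316$ and, thus, $H_3^*(100)>152$.
\end{remark}

\subsection{Motivation and overview of the literature}
The outer and inner distortions
\[
K_O=\frac{\lambda_1^d}{\det F},\qquad K_I=\frac{\det F}{\lambda_d^d}
\]
are polyconvex in the sense of Ball \cite{Bal77}, and bounds on them pass to limits; see \cite{IM01}. Iwaniec \cite{Iwa98} showed that $H$ is not even rank-one convex and obtained his counterexample from a simple laminate. Gehring and Iwaniec \cite{GI99} used polyconvexity to prove
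\begin{equation}\label{eq:GI}
H_d^*(M)\leq\Big(\frac{M+M^{d-1}}{2}\Big)^{2/d}.
\end{equation}
Hashemi and Martin \cite{HM} showed that the failure of lower semicontinuity is common among affine maps. They constructed jumps by every factor below $\sqrt2$ and conjectured that $\sqrt2$ is best possible. To our knowledge, these were the best results so far, so that for $d=3$ even the order of $H_3^*(M)$ was undecided between $M$ and $M^{4/3}$. Theorem~\ref{thm:all} shows that the exponent in \eqref{eq:GI} is right and that the constant $2^{-2/d}$ has to be replaced by the smaller number $\gamma_d^2$.

\smallskip

Our approach comes from isotropic elasticity. Building on Mielke \cite{Mie05}, Wiedemann and Peter \cite{WP23} proved for $d\in\{2,3\}$ that polyconvexity of an isotropic function can be decided on diagonal matrices, provided that the singular values are allowed to carry signs. Their key step is that a linear function of the minors, maximized over rotations, attains its maximum at a signed diagonal matrix. Extending a criterion of Steigmann \cite{Ste03}, they also considered functions of the elementary symmetric polynomials of the signed singular values.

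We apply this reduction to the isotropic cone $K_M$. The relevant signs turn out to be $(\lambda_1,-\lambda_2,\lambda_3)$, and the relevant function of the minors depends only on the elementary symmetric polynomials of this triple. Such a function is affine along rank-one lines of symmetric matrices, and this allows us to attain the bound by a laminate. The negative sign is essential, since the positive definite symmetric matrices in $K_M$ form a convex set. The description of rank-one connections by interlacing is classical; see \cite{Tho76,Sil01}.

\smallskip

\textbf{Organization of the paper.}
Section~\ref{sec:Signed} contains the reduction to signed diagonal matrices and a construction of rank-one lines. Section~\ref{sec:Limits} recalls how minors and laminates behave under limits. In Section~\ref{sec:Three}, we prove Theorems~\ref{thm:hull} and~\ref{thm:three} and Corollary~\ref{cor:relax}. In Section~\ref{sec:Higher}, we prove Theorem~\ref{thm:all} with a laminate of order $d-2$.

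\section{Signed singular values and characteristic polynomials}\label{sec:Signed}

We write $\chi_X(z)\coloneqq\det(zI-X)$. The next lemma is the form of the reduction that we need. For $d=3$, it follows from the von Neumann type inequality in \cite{Mie05,WP23}. We include a direct proof. The weights in it are familiar from the theory of Cayley transforms, cf.\ \cite{Kah06}.

\begin{lemma}[Reduction to signed diagonal matrices]\label{lem:reduction}
Let $X\in\R^{d\times d}$ be invertible with singular values $\lambda_1,\dots,\lambda_d$. Then, $\chi_X$ is a convex combination of the polynomials
\[
\prod_{i=1}^d(z-\epsilon_i\lambda_i),\qquad \epsilon\in\{-1,1\}^d,\quad\prod_{i=1}^d\epsilon_i=\operatorname{sign}\det X.
\]
\end{lemma}
\begin{proof}
By the singular value decomposition, $X$ is similar to $Q\diag(\lambda)$ with $Q\in\Orth(d)$ and $\det Q=\operatorname{sign}\det X$. For $S\subset\{1,\dots,d\}$, let $Q_S$ be the principal submatrix and $\epsilon^S\coloneqq\prod_{i\in S}\epsilon_i$. We set
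\[
w_\epsilon\coloneqq2^{-d}\det(I+\diag(\epsilon)Q)=2^{-d}\sum_S\epsilon^S\det Q_S.
\]
For an orthogonal matrix $O$, its eigenvalues show that $\det(I+O)\geq0$, with equality if $\det O=-1$. Thus, $w_\epsilon\geq0$, and $w_\epsilon=0$ unless $\prod_i\epsilon_i=\det Q$.

The orthogonality of the characters $\epsilon\mapsto\epsilon^S$ gives $\sum_\epsilon w_\epsilon\epsilon^S=\det Q_S$ for all $S$ and, in particular, $\sum_\epsilon w_\epsilon=1$. Therefore,
\[
\chi_X(z)=\sum_S(-1)^{|S|}z^{d-|S|}\det Q_S\prod_{i\in S}\lambda_i=\sum_\epsilon w_\epsilon\prod_{i=1}^d(z-\epsilon_i\lambda_i).\qedhere
\]
\end{proof}

\begin{lemma}[Rank-one lines of symmetric matrices]\label{lem:line}
Let $X=\diag(x_1,x_2,x_3)$ with $x_1>x_2>x_3$. Let $\psi$ be a real polynomial of degree at most two with
\[
\psi(x_1)\geq0,\qquad\psi(x_2)\leq0,\qquad\psi(x_3)\geq0.
\]
Then, there exists $v\in\R^3$ such that $X+\sigma vv^\top$ has the characteristic polynomial $\chi_X-\sigma\psi$ for every $\sigma\in\R$.
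\end{lemma}
\begin{proof}
The signs of $\chi_X'(x_k)$ are $+,-,+$, so we can choose $v$ with $v_k^2=\psi(x_k)/\chi_X'(x_k)$. By partial fractions,
\[
\det(zI-X-\sigma vv^\top)=\chi_X(z)\Big(1-\sigma\sum_{k=1}^3\frac{v_k^2}{z-x_k}\Big)=\chi_X(z)-\sigma\psi(z).\qedhere
\]
\end{proof}

\section{Minors and laminates under limits}\label{sec:Limits}

A function on $\R^{d\times d}$ is called \emph{polyaffine} if it is an affine function of the minors. Such a function is affine on every rank-one segment.

We use the following classical facts, see \cite{Res89,IM01}. Suppose that quasiconformal maps $f_j$ with $\sup_jH(f_j)<\infty$ converge locally uniformly to a non-constant map $f$. Then, $f$ is quasiconformal, $f_j\rightharpoonup f$ in $W^{1,d}_{\mathrm{loc}}$, and every minor of $Df_j$ converges to the corresponding minor of $Df$ in the sense of distributions.

\begin{lemma}[Polyaffine inequalities pass to limits]\label{lem:limit}
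In this situation, let $\mathcal L$ be a family of polyaffine functions such that $L(Df_j)\geq0$ almost everywhere for each $L\in\mathcal L$ and each $j$. Then, at almost every point, $L(Df)\geq0$ holds for all $L\in\mathcal L$.
\end{lemma}
\begin{proof}
For a single $L$, this follows from the convergence of the minors. The polyaffine functions form a finite-dimensional space, so it suffices to consider a countable dense subset of $\mathcal L$.
\end{proof}

For $U\subset\R^{d\times d}$, let $U^{\mathrm{lc}}$ be the set of matrices obtained from $U$ by finitely many steps, each of which adds all rank-one segments with endpoints in the current set. We need the following result of M\"uller and \v Sver\'ak \cite[Theorem 3.1]{MS03}. Let $U$ be open and bounded, $F\in U^{\mathrm{lc}}$, $\varepsilon>0$, and let $B$ be a ball. Then, there is a Lipschitz map $u\colon\overline B\to\R^d$ with $Du\in U$ almost everywhere, $u(x)=Fx$ on $\partial B$ and $|u(x)-Fx|<\varepsilon$ on $B$.

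\begin{lemma}[Laminates yield $M$-limits]\label{lem:laminate}
The map $x\mapsto Fx$ is an $M$-limit in each of the following cases:

(a) $F$ lies on a rank-one segment with endpoints in $K_M$,

(b) $F\in\{G\in\GL(d)\mid H(G)<M\}^{\mathrm{lc}}$.
\end{lemma}
\begin{proof}
In both cases, $\det F>0$ because the determinant is polyaffine.

(a): Let $F=(1-\theta)F_0+\theta F_1$ with $F_1-F_0=ab^\top$. We may assume $0<\theta<1$ and $a,b\neq0$. Let $s$ be a periodic piecewise linear function with the slopes $1-\theta$ and $-\theta$, and set
\[
f_j(x)\coloneqq Fx+j^{-1}s(j\,b\cdot x)\,a.
\]
Then, $Df_j\in\{F_0,F_1\}$ almost everywhere, and $f_j$ converges uniformly to $x\mapsto Fx$. The number $b\cdot F^{-1}f_j(x)$ is a piecewise linear function of $b\cdot x$ with the positive slopes $\det F_0/\det F$ and $\det F_1/\det F$. Hence, $f_j(x)$ determines $b\cdot x$ and then $x$, so $f_j$ is injective.

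(b): Only finitely many matrices are needed to generate $F$. Thus, $F\in U^{\mathrm{lc}}$ for a bounded open set $U\subset K_M$. Take $u$ as above and extend it by $Fx$ outside of $B$. The extension is a proper, non-constant map of bounded distortion on $\R^d$ and has degree one. By Reshetnyak's theorem \cite{Res89}, it is open and discrete with positive local indices, so it is injective. Hence, $u|_B$ is quasiconformal with $H(u|_B)\leq M$, and we let $\varepsilon\to0$.
\end{proof}

\section{Linear distortion of limits in dimension three}\label{sec:Three}

For a monic cubic polynomial $\chi$ and $\rho>0$, we define
\[
\ell_\rho(\chi)\coloneqq\chi(\rho)+\delta(M)\big(\rho^3+\chi(0)\big).
\]
This is an affine function of $\chi$. To $F\in\GL(3)$, we assign the polynomial
\[
\pi_F(z)\coloneqq(z-\lambda_1)(z+\lambda_2)(z-\lambda_3).
\]
By \eqref{eq:Delta}, we have $\Delta(F)\leq\delta(M)$ if and only if $\ell_\rho(\pi_F)\geq0$ for all $\rho>0$. We first study $\ell_\rho$ on signed diagonal matrices.

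\begin{lemma}[The inequality on diagonal matrices]\label{lem:diag}
(a) Let $\chi(z)=\prod_{i=1}^3(z-x_i)$ with real $x_i$ such that $x_1x_2x_3<0$ and $\max_i|x_i|\leq M\min_i|x_i|$. Then, $\ell_\rho(\chi)\geq0$ for all $\rho>0$.

(b) If $M>1$, there exists $t$ with $M^{-1/2}\leq t<1$ such that $\ell_1(p)=\ell_1(q)=0$ for
\begin{equation}\label{eq:pq}
p(z)\coloneqq(z-Mt)(z^2-t^2),\qquad q(z)\coloneqq\Big(z-\frac1{Mt}\Big)\Big(z^2-\frac1{t^2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
(a): By scaling, we may assume $\rho=1$. Since $\chi(0)>0$, there is nothing to prove if $\chi(1)\geq0$. Otherwise, the roots are $a,b,-c$ with $a>1>b>0$ and $c>0$, and the claim reads
\[
\Theta(a,b,c)\coloneqq\frac{(a-1)(1-b)(1+c)}{1+abc}\leq\delta(M).
\]
The substitution $(a,b,c)\mapsto(1/b,1/a,1/c)$ preserves $\Theta$ and the hypotheses, so we may assume $ab\geq1$. Then, $\Theta$ is non-increasing in $c$. It is also decreasing in $b$. Both $b$ and $c$ are at least $t\coloneqq a/M$. Decreasing first $c$ and then $b$ to $t$, we obtain
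\[
\Theta(a,b,c)\leq\Theta(Mt,t,t)=\frac{(Mt-1)(1-t^2)}{1+Mt^3}.
\]
The right-hand side is the quotient in \eqref{eq:delta} for $\rho=1/t\in(1,M)$.

(b): Let $1/t\in(1,M)$ be a maximizer in \eqref{eq:delta}. Then, $\Theta(Mt,t,t)=\delta(M)$, which means $\ell_1(p)=0$. The substitution above gives $\ell_1(q)=0$. If $Mt^2<1$, then $\Theta(Mt,t,c)$ is strictly increasing in $c$. This implies $\Theta(Mt,t,Mt)>\delta(M)$, contrary to (a).
\end{proof}

The reduction of Section~\ref{sec:Signed} extends this inequality to all of $K_M$.

\begin{proposition}[A polyaffine inequality on $K_M$]\label{prop:polyaffine}
For $\rho>0$ and $Q\in\Orth(3)$ with $\det Q=-1$, let
\[
L_{Q,\rho}(F)\coloneqq\det(\rho I-QF)+\delta(M)\big(\rho^3+\det F\big).
\]
These functions are polyaffine and non-negative on $K_M$. If all of them are non-negative at $F\in\GL(3)$, then $\Delta(F)\leq\delta(M)$.
\end{proposition}
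\begin{proof}
We have $L_{Q,\rho}(F)=\ell_\rho(\chi_{QF})$, which is affine in the minors of $F$. For $F\in K_M$, Lemma~\ref{lem:reduction} writes $\chi_{QF}$ as a convex combination of polynomials to which Lemma~\ref{lem:diag}(a) applies. Hence, $L_{Q,\rho}(F)\geq0$.

For the last statement, write $F=R_1\diag(\lambda)R_2$ with rotations $R_1,R_2$, and choose $Q=R_2^\top\diag(1,-1,1)R_1^\top$. Then, $\chi_{QF}=\pi_F$, so $\ell_\rho(\pi_F)\geq0$ for all $\rho>0$.
\end{proof}

Next, we show that the inequality is attained along rank-one segments.

\begin{proposition}[Construction of the rank-one segment]\label{prop:segment}
Let $M>1$ and $F\in\GL(3)$ with $\Delta(F)=\delta(M)$. Then, $F$ lies on a rank-one segment with endpoints in $K_M$.
\end{proposition}
\begin{proof}
After scaling $F$, the maximum in \eqref{eq:Delta} is attained at $\rho=1$. Let $t$, $p$ and $q$ be given by Lemma~\ref{lem:diag}(b). For each $\chi\in\{\pi_F,p,q\}$, the function $\rho\mapsto\ell_\rho(\chi)$ is non-negative and vanishes at $\rho=1$, so its derivative vanishes there too. For $\chi(z)=z^3-Az^2-Bz+J$, these two conditions read
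\[
A+B=(1+\delta(M))(1+J),\qquad 2A+B=3(1+\delta(M)).
\]
They define a line in the space of monic cubics. Since $p\neq q$, there exists $\theta\in\R$ with
\begin{equation}\label{eq:theta}
\pi_F=(1-\theta)q+\theta p.
\end{equation}

The roots of $q$ are $1/t>1/(Mt)>-1/t$. From $Mt^2\geq1$ and $t<1$, we get
\[
p(1/t)\leq0,\qquad p(1/(Mt))\geq0,\qquad p(-1/t)<0.
\]
Lemma~\ref{lem:line} with $\psi=q-p$ therefore gives symmetric matrices $X_\sigma=X_0+\sigma vv^\top$ with characteristic polynomials $(1-\sigma)q+\sigma p$. Their ordered eigenvalues are non-decreasing in $\sigma$. The eigenvalues of $X_1$ are $Mt>t>-t$, and those of $X_\theta$ are $\lambda_1\geq\lambda_3>-\lambda_2$.

We claim that $\theta\in[0,1]$. If $\theta>1$, then $\lambda_3\geq t\geq\lambda_2$, which forces $\lambda_2=t$. Thus, $\pi_F(-t)=p(-t)=0$, and \eqref{eq:theta} yields $q(-t)=0$, which is false. If $\theta<0$, then $\lambda_1\leq1/t\leq\lambda_2$, which forces $\lambda_2=1/t$. Now \eqref{eq:theta} yields $p(-1/t)=0$, which is false as well.

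The matrix $X_\theta$ has the same singular values as $F$ and a negative determinant. Hence, $F=Q_1X_\theta Q_2$ for orthogonal matrices with $\det(Q_1Q_2)=-1$. The matrices $Q_1X_0Q_2$ and $Q_1X_1Q_2$ have positive determinant and linear distortion $M$, and they are the required endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Lemma~\ref{lem:limit} and Proposition~\ref{prop:polyaffine} give the first statement and, thus, (i) $\Rightarrow$ (ii).

Assume (ii). If $\Delta(F)=0$, then $F\in K_1\subset K_M$. Otherwise, $\Delta(F)=\delta(M')$ for some $M'\in(1,M]$, and Proposition~\ref{prop:segment} for $M'$ gives (iii).

The implication (iii) $\Rightarrow$ (i) is Lemma~\ref{lem:laminate}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We scale $F\in\GL(3)$ so that its singular values are $h,\mu,1/h$ with $h=\sqrt{H(F)}$. The choice $\rho=1$ in \eqref{eq:Delta} gives
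\begin{equation}\label{eq:DeltaH}
\Delta(F)\geq\frac{(h-1)(1-1/h)(1+\mu)}{1+\mu}=h+\frac1h-2.
\end{equation}
For $\mu=1$, the quotient in \eqref{eq:Delta} equals
\[
\frac{(h+1/h-1)\rho}{\rho^2-\rho+1}-1.
\]
This is maximal at $\rho=1$, so equality holds in \eqref{eq:DeltaH}. Since $h+1/h$ is increasing for $h\geq1$, both assertions follow from Theorem~\ref{thm:hull}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relax}]
Let $G_0\coloneqq\delta^{-1}\circ\Delta$. Proposition~\ref{prop:polyaffine} shows that $G_0\leq H$.

Suppose that $G_0(f_j)\leq M$ along a subsequence. By \eqref{eq:DeltaH}, $H(f_j)$ is bounded along it. By Theorem~\ref{thm:hull}(iii), the functions $L_{Q,\rho}$ are non-negative on $\{G_0\leq M\}$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:polyaffine} yield $G_0(f)\leq M$, which proves the lower semicontinuity.

Finally, let $G\leq H$ have the stated property. The map $x\mapsto Fx$ is a $G_0(F)$-limit by Theorem~\ref{thm:hull}, so $G(F)\leq G_0(F)$.
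\end{proof}

\section{Linear distortion of limits in higher dimensions}\label{sec:Higher}

\subsection{The upper bound}
As in \cite{GI99}, we combine the operator norms $|F|=\lambda_1$ and $|\adj F|=\lambda_1\cdots\lambda_{d-1}$. The improved constant comes from placing both in one inequality which is affine in the determinant.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $C\coloneqq\gamma_d(M^{1-1/d}+M^{1/d})$. Then, $H_d^*(M)\leq C^2$.
\end{proposition}
\begin{proof}
Let $F\in K_M$, and set $J\coloneqq\det F$, $P\coloneqq\lambda_1J^{-1/d}$ and $R\coloneqq J^{1/d}/\lambda_d$. Then, $PR\leq M$ and $P,R\leq M^{1-1/d}$, which implies $P+R\leq M^{1-1/d}+M^{1/d}$. Moreover,
\[
\gamma_d=\max_{s>0}\frac{s^{1/d}}{1+s}=\max_{s>0}\frac{s^{1-1/d}}{1+s}.
\]
Hence,
\begin{equation}\label{eq:upper}
|F|+|\adj F|=PJ^{1/d}+RJ^{1-1/d}\leq C(1+\det F).
\end{equation}
Since $K_M$ is a cone, the same holds for $\rho F$ with any $\rho>0$. Operator norms are suprema of linear functions, so these inequalities form a polyaffine family. By Lemma~\ref{lem:limit}, at almost every point of an $M$-limit $f$, the inequality \eqref{eq:upper} holds for all positive multiples $F$ of $Df$.

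We choose the multiple with $\lambda_1=h$ and $\lambda_d=1/h$. With $\mu\coloneqq\lambda_2\cdots\lambda_{d-1}$, the inequality \eqref{eq:upper} becomes $h(1+\mu)\leq C(1+\mu)$. Thus, $H(Df)=h^2\leq C^2$.
\end{proof}

\subsection{The lower bound}
Below, $m\to\infty$ is a parameter, and $u\sim u'$ means $u/u'\to1$. We use the following splitting of a $3\times3$ block, again with signs $+,-,+$ in decreasing order of the singular values.

\begin{lemma}[Splitting of one singular value]\label{lem:split}
Fix integers $i,j\geq2$ and numbers $\xi,\eta,\alpha,a,b>0$ and $0\leq\beta<1$. Let $x\sim\xi m^i$ and $y\sim\eta m^{-j}$. For large $m$, the matrix $\diag(x,y,1)$ lies on a rank-one segment whose endpoints belong to $\GL(3)$ and have the unordered singular values $(x',y',a/m)$ and $(x'',y'',bm)$, where
\begin{align*}
x'&\sim\xi\,(1+1/\alpha)\,m^{i}, & y'&\sim\eta\,\frac{1-\beta}{a(1+1/\alpha)}\,m^{-(j-1)},\\
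x''&\sim\xi\,\frac{1+\alpha}{b}\,m^{i-1}, & y''&\sim\eta\,\frac{1+\alpha\beta}{1+\alpha}\,m^{-j}.
\end{align*}
\end{lemma}
\begin{proof}
Let $X\coloneqq\diag(x,y,-1)$ and $\psi(z)\coloneqq(z-\alpha)(z-\beta y)$. For large $m$, we have $x>\alpha>y>\beta y>-1$. Lemma~\ref{lem:line} gives symmetric matrices $X_\sigma=X+\sigma vv^\top$ with characteristic polynomials $\chi_X-\sigma\psi$. For $c>0$, the number $-c$ is an eigenvalue of $X_\sigma$ if
\[
\sigma=\sigma(c)\coloneqq\frac{(x+c)(y+c)(1-c)}{(\alpha+c)(\beta y+c)}.
\]
In this case, we write $\chi_X-\sigma\psi=(z+c)(z^2-Sz+P)$ and compare coefficients:
\begin{align}
S&=x+y-1+c+\sigma,\label{eq:c1}\\
cS&=P+x+y-xy-\sigma(\alpha+\beta y),\label{eq:c2}\\
cP&=xy-\sigma\alpha\beta y.\label{eq:c3}
\end{align}
For $c=a/m$, we have $\sigma\sim x/\alpha$ because $j\geq2$. Then, \eqref{eq:c1} and \eqref{eq:c3} give
\[
S\sim x(1+1/\alpha),\qquad P\sim xy(1-\beta)m/a.
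\]
For $c=bm$, we have $\sigma\sim-x$ because $i\geq2$. Then, \eqref{eq:c3} and \eqref{eq:c2} give
\[
P\sim\frac{xy(1+\alpha\beta)}{bm},\qquad S\sim\frac{x(1+\alpha)}{bm}.
\]
In both cases, $P/S^2\to0$. Hence, the two remaining eigenvalues are positive and asymptotic to $S$ and $P/S$, which are the stated values. Since $\sigma(bm)<0<\sigma(a/m)$, the matrix $X$ lies between these two matrices. Multiplication by $\diag(1,1,-1)$ makes all determinants positive.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $d\geq3$ and $0<\gamma<\gamma_d$. For all sufficiently large $M$, we have $H_d^*(M)\geq\gamma^2M^{2-2/d}$.
\end{proposition}
\begin{proof}
Let $m\coloneqq M^{1/d}$ and
\[
F\coloneqq\diag\big(\gamma m^{d-1},\,\gamma^{-1}m^{-(d-1)},\,1,\dots,1\big).
\]
For large $M$, we have $H(F)=\gamma^2M^{2-2/d}$. By Lemma~\ref{lem:laminate}(b), it suffices to split $F$ along finitely many rank-one segments into matrices in $\GL(d)$ with linear distortion less than $M$.

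\emph{The tree of splittings.} We say that a matrix in $\GL(d)$, depending on $m$, has type $(k,l)$ with constants $(\xi,\eta)$ if its singular values consist of
\[
x\sim\xi m^{d-1-l},\qquad y\sim\eta m^{-(d-1-k)},
\]
$k$ constant multiples of $1/m$, $l$ constant multiples of $m$, and $d-2-k-l$ ones. The matrix $F$ has type $(0,0)$ with constants $(\gamma,1/\gamma)$.

If $k+l\leq d-3$, we diagonalize by rotations and apply Lemma~\ref{lem:split} to the block formed by $x$, $y$ and one of the ones. This is allowed since $d-1-l\geq2$ and $d-1-k\geq2$. The two endpoints have the types $(k+1,l)$ and $(k,l+1)$. Starting from $F$, we obtain a binary tree of depth $d-2$ whose leaves satisfy $k+l=d-2$.

\emph{Choice of the parameters.} Fix $\varepsilon>0$ such that
\[
\kappa\coloneqq(1+\varepsilon)^{d-3}\gamma/\gamma_d<1.
\]
Set $a_0\coloneqq(d-1)^{-1/d}$ and $b_0\coloneqq1/a_0$, so that $d\gamma_d=(d-1)a_0=b_0^{d-1}$. Depending on the type of the matrix to be split, we take
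\[
(\alpha,\beta)=
\begin{cases}
\big(d-1,\frac{d-2}{d-1}\big)&\text{if }k=l=0,\\
(1/\varepsilon,0)&\text{if }k\geq1,\ l=0,\\
(\varepsilon,0)&\text{if }k=0,\ l\geq1,\\
(1,0)&\text{if }k,l\geq1.
\end{cases}
\]
The parameter $a$ affects only the first endpoint and $b$ only the second. For an endpoint of type $(k,0)$, we take $a=a_0$, and for one of type $(0,l)$, we take $b=b_0$. For any other endpoint, we choose $a$ or $b$ such that its constants satisfy $\xi/\eta=1/2$. This is possible because that ratio is proportional to $a$ for the first endpoint and to $1/b$ for the second. None of these choices depends on $m$.

\emph{The leaves.} At a leaf with $k,l\geq1$, we have $x\sim\xi m^{k+1}$ and $y\sim\eta m^{-(l+1)}$. For large $m$, these are the extreme singular values, so $H\sim m^d/2=M/2$.

The leaf of type $(d-2,0)$ has the constants
\[
\xi=\frac{d\gamma}{d-1}(1+\varepsilon)^{d-3}=\kappa a_0,\qquad
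\eta=\frac1{d\gamma\,a_0^{d-2}(1+\varepsilon)^{d-3}}=\frac{a_0}\kappa.
\]
Its largest singular value is $x\sim\kappa a_0m^{d-1}$ and its smallest is $a_0/m$. Hence, $H\sim\kappa M$.

The leaf of type $(0,d-2)$ has the constants
\[
\xi=\frac{d\gamma(1+\varepsilon)^{d-3}}{b_0^{d-2}}=\kappa b_0,\qquad
\eta=\frac{d-1}{d\gamma(1+\varepsilon)^{d-3}}=\frac{b_0}\kappa.
\]
Its largest singular value is $b_0m$ and its smallest is $y\sim b_0\kappa^{-1}m^{-(d-1)}$. Again, $H\sim\kappa M$.

There are finitely many leaves, so all of them satisfy $H<M$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The inequality is Proposition~\ref{prop:upper}. Since $d\geq3$, it gives $\limsup_{M\to\infty}H_d^*(M)/M^{2-2/d}\leq\gamma_d^2$. Proposition~\ref{prop:lower} with $\gamma\to\gamma_d$ gives the matching lower limit.
\end{proof}

\section{Conclusion}

For $d=3$, the reduction to signed diagonal matrices turned the limit problem for the linear distortion into an inequality for cubic polynomials. The equality cases of this inequality are rank-one connected. This gave all possible gradients of limit maps, the relaxation of the linear distortion and the exact value of $H_3^*(M)$.

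For every $d\geq3$, an iteration of the three-dimensional splitting showed that $H_d^*(M)$ is asymptotic to $\gamma_d^2M^{2-2/d}$. We have not determined the exact value of $H_d^*(M)$ for $d\geq4$ and fixed $M>1$.

\end{document}
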